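\documentclass[prl,twocolumn,a4paper]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Ultimate limits of decoherence assisted transport in a dimer system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dimer coupled with arbitrary strength to an arbitrary environment is
considered, the environment being initially in equilibrium with the occupied
level. For hopping amplitude $J$ and free-energy gap $2\Delta_F\geq0$, the
transition probability is shown never to exceed
$e^{-2\beta\Delta_F}+(\beta J)^2$, and the coefficient of the correction is
optimal. If $k_BT\leq\sqrt{3/8}\,J$ or $\Delta_F\leq\beta J^2$, the optimum over
all environments is exactly $J^2/(J^2+\Delta_F^2)$, as for an isolated dimer with
the same gap. For spin star baths with arbitrary Ising correlations the optimum
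is found at every temperature, and a single spin suffices to approach it. The
exact optimum at fixed bare gap is also obtained for any given finite bath.
\end{abstract}
\maketitle

How well an excitation can be moved between two sites is a basic question for
molecular aggregates and for engineered quantum networks. The surroundings of
such a system destroy coherence \cite{toqs}, but they can also bridge a mismatch
of site energies. This observation, prompted by the spectroscopy of
light-harvesting complexes \cite{Engel}, underlies the theory of noise-assisted
transport \cite{ENAQT}.

Sinayskiy, Marais, Petruccione and Ekert \cite{SMPE} solved a dimer coupled to
two spin stars \cite{BBP}. They found parameters for which the baths raise the
transition probability, and a further gain from an Ising coupling between the
baths, reaching 99\% at 77\,K and 88\% at 300\,K. The model has been extended to
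networks \cite{Marais} and to critical baths \cite{Giorgi}, and the parameters of
other bath models have been optimized numerically \cite{Bengtson}. Each of these
works explores a particular family of environments.

Limits valid for all environments are known for thermal operations \cite{TO},
where an uphill transition has probability at most the Boltzmann factor. Such
limits have been applied to molecular switches \cite{switch} and compared with
microscopic dynamics \cite{Laut}, and optimal finite baths have been found
\cite{SM,Cw}. They require the evolution to conserve the energy of the uncoupled
parts. Transport between sites does not meet this requirement: at low temperature
even an isolated dimer exceeds the Boltzmann factor. Reference \cite{Cw} also
allows a violation of size $\epsilon$. It solves particular ladder baths in that
case, and bounds the disturbance of the Gibbs state by $\tanh(\beta\epsilon/2)$,
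which is of first order in $\epsilon$.

In this paper we optimize over all environments, keeping the hopping and the
coupling to the bath in full. The dimer has levels $|1\rangle,|2\rangle$ with
energies $\varepsilon_1,\varepsilon_2$ and hopping amplitude $J>0$ ($\hbar=1$).
In isolation its transition probability peaks at $J^2/(J^2+\Delta^2)$, where
$2\Delta=\varepsilon_2-\varepsilon_1$. An environment can raise this value simply
by shifting the levels. Our aim is to determine how much more it can do.

Let the environment have Hamiltonian $H_B$ and couple to level $i$ through an
operator $V_i$. In the basis of the two levels,
\begin{equation}
H=\begin{pmatrix}A&K^\dagger\\K&C\end{pmatrix},\qquad
\begin{aligned}A&=\varepsilon_1+H_B+V_1,\\C&=\varepsilon_2+H_B+V_2,\end{aligned}
\label{H}
\end{equation}
with $K=J$ times the identity. The operators $H_B,V_1,V_2$ are arbitrary and need
not commute. They act on a space of finite dimension, a restriction that is
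lifted below. The excitation starts in level 1, and the environment starts in
equilibrium with that level, in the state $\rho=e^{-\beta A}/Z_1$ with
$\beta=1/k_BT$. Writing $Z_1=\Tr e^{-\beta A}$ and $Z_2=\Tr e^{-\beta C}$, we
define the free-energy gap $2\Delta_F$ and three dimensionless numbers by
\begin{equation}
y=e^{-2\beta\Delta_F}=\frac{Z_2}{Z_1},\qquad b=\beta J,\qquad
\delta=\frac{\Delta_F}{J}.
\end{equation}
Any static shift of the levels is absorbed in $\Delta_F$. If $U_{ij}$ are the
blocks of $U=e^{-iHt}$ and $W=U_{21}$, the transition probability is
\[
P=P_{1\to2}(t)=\Tr\rho W^\dagger W .
\]
We denote by $P_{\max}$ its supremum over all times and all environments with
given $J$, $\beta$ and $\Delta_F$. An environment that only shifts a level shows
that $P_{\max}\geq1/(1+\delta^2)$. It will turn out that $P_{\max}=1$ for
$\Delta_F\leq0$, so we take $\Delta_F\geq0$.

The model of Ref.~\cite{SMPE} is included. There $H_B,V_1,V_2$ commute, and the
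bath starts in the Gibbs state of $H_B$. Subtracting $V_1$ from both $A$ and $C$
leaves $P$ unchanged and makes this state equal to $\rho$. For that model
$\Delta_F$ is understood after this subtraction.

The case of zero temperature is elementary. Here $2\Delta_F$ is the difference of
the ground energies of $C$ and $A$. Measure energies from that of $A$. The
conserved mean of $H$ is then zero, and the mean of the hopping term is at least
$-2J\sqrt{P(1-P)}$. Hence $0\geq2\Delta_FP-2J\sqrt{P(1-P)}$, or
$P\leq1/(1+\delta^2)$. Shifting the levels is all that a bath in its ground state
can achieve.

At non-zero temperature the environment can supply energy and this argument
fails. Our main result has two parts. First, \emph{for every environment and at
every time,}
\begin{equation}
P\leq\Big(\min_{0\leq z\leq\delta}\big[z^2+e^{2b(\delta-z)}\big]\Big)^{-1}
\leq e^{-2\beta\Delta_F}+(\beta J)^2 .
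\label{main}
\end{equation}
Second, \emph{if $\Delta_F\leq\beta J^2$, or if $k_BT\leq\sqrt{3/8}\,J$, then}
\begin{equation}
P_{\max}=\frac{J^2}{J^2+\Delta_F^2}.
\label{exact}
\end{equation}
Thus the Boltzmann limit has no correction of first order in $J$, however long
one waits. Moreover, the zero-temperature answer remains exact over a finite
range of temperatures, for every gap.

To prove Eq.~(\ref{main}) we show that beating the Boltzmann factor requires
coherence between the levels, and that this coherence competes with the selection
of favorable bath states. We may assume $P>0$. Below, $\|\cdot\|_p$ is the
Schatten $p$-norm. Unitarity gives
\begin{equation}
U_{11}^\dagger U_{11}=1-W^\dagger W,\qquad U_{22}U_{22}^\dagger=1-WW^\dagger,
\label{unit}
\end{equation}
and the lower left block of $HU=UH$ reads
\begin{equation}
CW-WA=U_{22}K-KU_{11}.
\label{syl}
\end{equation}
Consider the two density matrices
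\[
\rho_2=\frac{W\rho W^\dagger}{P},\qquad
\xi=\frac{\rho^{1/2}W^\dagger W\rho^{1/2}}{P}.
\]
They have the same non-zero eigenvalues, and hence the same entropy $S$. The
relative entropy $D=\Tr\xi(\ln\xi-\ln\rho)\geq0$ measures how strongly the
transfer selects bath states, and it equals $\beta\Tr\xi A-S+\ln Z_1$. The Gibbs
variational principle gives $-\ln Z_2\leq\beta\Tr\rho_2C-S$. Eliminating $S$ and
using $[\rho,A]=0$, we obtain
\[
2\beta\Delta_F\leq D+\frac{\beta}{P}\Tr\big[\rho W^\dagger(CW-WA)\big].
\]
By Eq.~(\ref{syl}) and $\|K\|\leq J$, the trace is at most $J(c_1+c_2)$, where
\[
c_1=\|\rho W^\dagger U_{22}\|_1,\qquad c_2=\|U_{11}\rho W^\dagger\|_1 .
\]
Therefore
\begin{equation}
2b\delta\leq D+2bz,\qquad z=\frac{c_1+c_2}{2P}.
\label{second}
\end{equation}

Next we bound $c_1$ and $c_2$. Let $\lambda_j>0$ be the eigenvalues of $\rho$,
and let $\xi_{jk}$ be the matrix elements of $\xi$ in its eigenbasis. H\"older's
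inequality gives $c_1\leq\|\rho^{1/2}W^\dagger U_{22}\|_2$, so by
Eq.~(\ref{unit})
\begin{align}
c_1^2&\leq P-\Tr\rho(W^\dagger W)^2=P-P^2\Tr\xi^2\rho^{-1}\nonumber\\
&=P-P^2\sum_{j,k}|\xi_{jk}|^2\,\frac{\lambda_j+\lambda_k}{2\lambda_j\lambda_k}.
\label{c1}
\end{align}
For $c_2$, put $X=P\xi$ and $Y=\rho-X=\rho^{1/2}U_{11}^\dagger U_{11}\rho^{1/2}$.
For any Hermitian $M$, split $\rho=\rho^{1/2}M\rho^{1/2}+\rho^{1/2}(1-M)\rho^{1/2}$
in the definition of $c_2$. H\"older's inequality applied to each term gives
\[
c_2\leq\sqrt{P\Tr YM^2}+\sqrt{(1-P)\Tr X(1-M)^2}.
\]
By the Cauchy--Schwarz inequality,
\[
c_2^2\leq\Tr YM^2+\Tr X(1-M)^2=P-2\Tr XM+\Tr\rho M^2 .
\]
We choose $M_{jk}=2X_{jk}/(\lambda_j+\lambda_k)$, the symmetric logarithmic
derivative of estimation theory \cite{BC}. Then $\Tr\rho M^2=\Tr XM$, and
\begin{equation}
c_2^2\leq P-P^2\sum_{j,k}|\xi_{jk}|^2\,\frac{2}{\lambda_j+\lambda_k}.
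\label{c2}
\end{equation}

The weights in Eqs.~(\ref{c1}) and (\ref{c2}) have product
$1/(\lambda_j\lambda_k)$, so their average is at least
$1/\sqrt{\lambda_j\lambda_k}$. The sandwiched R\'enyi divergence is
non-decreasing in its order and tends to $D$ at order one \cite{Renyi}. At order
two this says
\[
\sum_{j,k}\frac{|\xi_{jk}|^2}{\sqrt{\lambda_j\lambda_k}}
=\Tr\big(\rho^{-1/4}\xi\rho^{-1/4}\big)^2\geq e^{D}.
\]
Since $z^2\leq(c_1^2+c_2^2)/(2P^2)$, we arrive at the trade-off
\begin{equation}
z^2+e^{D}\leq\frac1P .
\label{trade}
\end{equation}
If $z\leq\delta$, Eq.~(\ref{second}) now gives $1/P\geq z^2+e^{2b(\delta-z)}$. If
$z>\delta$, then $1/P\geq\delta^2+1$, which is the same expression evaluated at
$z=\delta$. This proves the first inequality in Eq.~(\ref{main}). The second
follows from
\[
\big(z^2+e^{-2bz}/y\big)\big(b^2+y\big)\geq\big(bz+e^{-bz}\big)^2\geq1 .
\]
The coefficient of $b^2$ cannot be lowered, because an isolated dimer with
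$\delta=b$ reaches $P-y=(1+b^2)^{-1}-e^{-2b^2}=b^2+O(b^4)$.

We turn to Eq.~(\ref{exact}). The function minimized in Eq.~(\ref{main}) is
convex, and its slope at $z=\delta$ is $2(\delta-b)$. For $\delta\leq b$ its
minimum is therefore $1+\delta^2$. This settles the case
$\Delta_F\leq\beta J^2$.

For low temperature and arbitrary gap we need a different estimate of $c_2$. Set
\[
u=\sqrt{\frac{1-P}{P}},\quad\chi=\Tr\xi^2\rho^{-1}-1,\quad
h=1-\Tr\xi^{1/2}\rho^{1/2}.
\]
Equation (\ref{c1}) becomes $c_1^2/P^2\leq u^2-\chi$. In particular
$0\leq\chi\leq u^2$, and also $0\leq h\leq1$. Polar decomposition shows that
$c_2=\|Y^{1/2}X^{1/2}\|_1$. The fidelity
$\mathcal F(\xi,\rho)=\|\xi^{1/2}\rho^{1/2}\|_1^2$ is concave in each argument
\cite{Jozsa}. As $\rho$ is a mixture of $\xi$ and $Y/(1-P)$ with weights $P$ and
$1-P$, we have
\[
P+\frac{c_2^2}{P}\leq\mathcal F(\xi,\rho)
\leq\|\xi^{1/4}\|_4^2\,\|\xi^{1/4}\rho^{1/4}\|_2^2\,\|\rho^{1/4}\|_4^2=1-h .
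\]
(For $P=1$ this holds because $Y=0$ and $\xi=\rho$.) Hence
$c_2^2/P^2\leq u^2-h/P\leq u^2-hu^2$. Combining the two estimates,
\[
z^2\leq u^2-\frac{\chi+hu^2}{2}\leq u^2-u\sqrt{\chi h}
\leq\Big(u-\tfrac12\sqrt{\chi h}\Big)^2 .
\]
Since $\sqrt{\chi h}\leq u$, we may take square roots, and Eq.~(\ref{second})
gives
\begin{equation}
2b\delta\leq2bu+D-b\sqrt{\chi h}.
\label{low}
\end{equation}

To compare the last two terms we use the classical representation of Nussbaum and
Szko{\l}a \cite{NS}. Let $\xi$ have eigenvalues $\mu_a$ and eigenvectors
$|\phi_a\rangle$, and let $|\psi_j\rangle$ be the eigenvectors of $\rho$. Let a
random variable $s$ take the value $\sqrt{\mu_a/\lambda_j}$ with probability
$\lambda_j|\langle\phi_a|\psi_j\rangle|^2$. Then $\langle s^2\rangle=1$ and
\begin{gather*}
D=\langle2s^2\ln s-s^2+1\rangle,\\
\chi=\langle(s^2-1)^2\rangle,\qquad2h=\langle(s-1)^2\rangle .
\end{gather*}
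The function
\[
\varphi(s)=\tfrac{2}{\sqrt3}(s-1)(s^2-1)-(2s^2\ln s-s^2+1)
\]
satisfies $\varphi(1)=\varphi'(1)=0$ and
$(\varphi'/s)'=\frac{2}{\sqrt3}(\sqrt3-1/s)^2\geq0$. It therefore decreases for
$s<1$ and increases for $s>1$, so $\varphi\geq0$. Averaging and using the
Cauchy--Schwarz inequality, we find
\[
D\leq\tfrac{2}{\sqrt3}\sqrt{2h\chi}=\sqrt{8/3}\,\sqrt{\chi h}.
\]
For $b\geq\sqrt{8/3}$, Eq.~(\ref{low}) yields $\delta\leq u$, which is
$P\leq1/(1+\delta^2)$. This completes the proof of Eq.~(\ref{exact}).

The proofs used nothing about $K$ except $\|K\|\leq J$, and $A$ and $C$ may act
on spaces of different dimensions. Both upper bounds therefore hold for transfer
between the two parts of any network, started in equilibrium within the first
part, even if the hopping depends on the bath. They also hold in infinite
dimensions when $Z_1$ and $Z_2$ are finite. To see this, keep the lowest $n$
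eigenvectors of $A$ and of $C$. As $n\to\infty$, the partition functions
converge, the Gibbs states converge in trace norm, and the Dyson series in the
bounded hopping converges strongly. An example is the spin-boson model with any
finite number of modes, $V_1=0$ and $V_2=\sum_kg_k(a_k+a_k^\dagger)$, for which
$2\Delta_F=2\Delta-\sum_kg_k^2/\omega_k$.

For spin stars with correlations the optimum can be found at all temperatures.
Let $H_B,V_1,V_2$ be arbitrary functions of the operators $\sigma_z^k$ of the
bath spins, so that Ising interactions of any order are allowed. A spin
configuration $m$ has thermal weight $p_m$ and gives the dimer a gap $2Jx_m$. As
in Ref.~\cite{SMPE},
\begin{equation}
P_{1\to2}(t)=\sum_m\frac{p_m}{1+x_m^2}\sin^2\!\Big(Jt\sqrt{1+x_m^2}\Big).
\label{ising}
\end{equation}
The free-energy gap obeys Zwanzig's relation \cite{Zw}, $y=\sum_mp_my_m$ with
$y_m=e^{-2bx_m}$. Define
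\[
f(y)=\Big[1+\Big(\frac{\ln y}{2b}\Big)^2\Big]^{-1},
\]
and let $\hat f$ be the smallest concave function above $f$ on $(0,\infty)$. Then
\emph{the supremum of $P$ over this class of baths is}
\begin{equation}
P_{\max}^{\rm Ising}=\hat f\big(e^{-2\beta\Delta_F}\big),
\label{env}
\end{equation}
\emph{and it is already the supremum over baths of one spin.}

Indeed, $P\leq\sum_mp_mf(y_m)\leq\hat f(y)$ by Jensen's inequality. Conversely, a
concave envelope in one variable is a supremum over mixtures of at most two
points. One spin with $H_B=\alpha\sigma_z/2$, $V_1=0$ and
$V_2=v+\gamma\sigma_z/2$ realizes any such mixture: $\alpha$ fixes the weights,
while $v$ and $\gamma$ fix the points. If the points are distinct, move one
slightly so that the two frequencies in Eq.~(\ref{ising}) have an irrational
ratio, and readjust the weights to keep $y$ fixed. Both squared sines then come
arbitrarily close to one at a common time. This proves Eq.~(\ref{env}). It
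follows that Ising correlations do not raise the optimum at a given free-energy
gap.

Two mixtures are of particular interest. If $\Delta_F<0$, mixing the point $1$
with a point tending to infinity gives $P_{\max}=1$, as announced. If
$\Delta_F\geq0$, mixing the point $e^{-2bz}$ with a point tending to zero gives
\begin{equation}
P_{\max}\geq P_{\max}^{\rm Ising}\geq\frac{e^{2b(z-\delta)}}{1+z^2},
\qquad0\leq z\leq\delta .
\label{lower}
\end{equation}
For $\delta\geq b$ we may take $z=b$ and use $e^{b^2}\geq1+b^2$, so that
\begin{equation}
y+b^2y\leq P_{\max}\leq y+b^2 .
\label{sandwich}
\end{equation}
Together with Eq.~(\ref{exact}), this shows that no environment of any kind
outperforms the best single spin by more than $(\beta J)^2$. Furthermore, the last
expression in Eq.~(\ref{lower}) has negative slope at $z=\delta$ when
$\delta/(1+\delta^2)>b$, and one spin then beats the isolated dimer. At high
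temperature such assistance therefore begins at
$\Delta_F=\beta J^2[1+O(b^2)]$, and the first condition for Eq.~(\ref{exact}) is
asymptotically sharp.

Equation (\ref{env}) also gives a critical temperature. With $y=e^{-2bx}$ one has
$f'(y)=xe^{2bx}/[b(1+x^2)^2]$. Thus $f$ is concave on $(0,1]$ exactly when this
expression is non-decreasing in $x\geq0$, that is, when
\[
b\geq b_c=\max_{x>0}\frac{3x^2-1}{2x(1+x^2)}\approx0.590 .
\]
The maximum lies at $x^2=1+2/\sqrt3$. For $b\geq b_c$, continuing $f$ by the
constant $1$ for $y>1$ gives a concave majorant, so $\hat f=f$ on $(0,1]$. For
$b<b_c$ we have $\hat f>f$ at some positive gap. Ising baths can thus beat the
isolated dimer in uphill transfer if and only if $k_BT>J/b_c$. For unrestricted
environments the onset of such assistance lies between $k_BT=0.61J$ and
$k_BT=1.70J$.

As an illustration take $J=10\,\mathrm{ps}^{-1}$ and
$2\Delta=20\,\mathrm{ps}^{-1}$, as in Ref.~\cite{SMPE}. Then $b\approx0.992$ at
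77\,K and $b\approx0.255$ at 300\,K. If the environment leaves the free-energy
gap at its bare value, Eq.~(\ref{sandwich}) places the best transition
probability at 300\,K between 63.9\% and 66.6\%, compared with 50\% in isolation.
At 77\,K no Ising bath with this gap exceeds 50\%. By Eq.~(\ref{main}), the
values 99\% and 88\% of Ref.~\cite{SMPE} require $2\Delta_F$ to be below
$2.1\,\mathrm{ps}^{-1}$ and $8.1\,\mathrm{ps}^{-1}$, respectively. The correlated
baths reach these values by removing most or all of the gap.

One may instead fix the bare gap and the bath, and let the couplings shift the
levels. Equation (\ref{syl}) solves this problem too. Take a bath of dimension
$d\geq2$, in a state $\rho_B$ that commutes with $H_B$ and has eigenvalues
$\lambda_1\geq\dots\geq\lambda_d$. Equilibrium with level 1 is no longer assumed.
Let $K=J$, let $\Delta\neq0$ have either sign, and let $V_1,V_2$ be traceless, as
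the couplings of Ref.~\cite{SMPE} are. Then
\begin{equation}
\sup_{V_1,V_2,t}P=\max\Big\{\sum_{k=1}^d\frac{\lambda_k}{1+x_k^2}:\
x_k\geq0,\ \sum_{k=1}^dx_k=\frac{d|\Delta|}{J}\Big\}.
\label{finite}
\end{equation}

For the upper bound, write the eigenvalues of $W^\dagger W$ in decreasing order
as $1/(1+x_k^2)$, with $0\leq x_k\leq\infty$. Von Neumann's trace inequality gives
$P\leq\sum_k\lambda_k/(1+x_k^2)$, so it suffices to show that
$\sum_kx_k\geq d|\Delta|/J$. This is clear if $W$ is singular. Otherwise
Eq.~(\ref{syl}) gives
\[
2d\Delta=\Tr(C-A)=J\Tr W^{-1}U_{22}-J\Tr U_{11}W^{-1}.
\]
By Eq.~(\ref{unit}), both $W^{-1}U_{22}$ and $U_{11}W^{-1}$ have singular values
$x_k$, and the claim follows.

For the converse take $V_1=0$, and let $V_2$ have entries
$2(Jx_k\,\mathrm{sgn}\,\Delta-\Delta)$ on the diagonal in a common eigenbasis of
$H_B$ and $\rho_B$. Equation (\ref{ising}) then applies, with weights
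$\lambda_k$. A non-trivial integer combination of the numbers $\sqrt{1+x_k^2}$ is
analytic on the hyperplane $\sum_kx_k=d|\Delta|/J$. It is not identically zero
there, because on a line $x_k+x_l=\mathrm{const}\neq0$, with the other variables
fixed, the two square roots have different branch points. The frequencies are
therefore rationally independent at almost every point. By Kronecker's theorem
all the squared sines can then be brought close to one together, which proves
Eq.~(\ref{finite}).

Some $x_k$ is at least $|\Delta|/J$, and all but $x_d$ may be taken to vanish.
The least error $1-P$ therefore lies between $\lambda_d\Delta^2/(J^2+\Delta^2)$
and $\lambda_d$. For $J/\Delta\to0$ it is reached without any correlations. We
adapt the evenly spaced ladder known from thermal operations \cite{SM,Cw} to $N$
independent spins with $H_B=\alpha\sum_k\sigma_z^k/2$, $\alpha\geq0$, by choosing
one-spin couplings such that
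\[
H_B+V_1=-\Delta\sum_{k=1}^N2^{k-1}\sigma_z^k,\quad
H_B+V_2=-\Delta\sum_{k=1}^N2^{k-1}\sigma_x^k .
\]
Up to a common constant, $A$ and $C$ have the simple eigenvalues $2\Delta n$ and
$2\Delta(n+1)$, with $n=0,\dots,2^N-1$. Each eigenvector of $A$ with $n\geq1$ is
degenerate with exactly one eigenvector of $C$, and all overlaps between the two
bases have modulus $2^{-N/2}$. At fixed $N$ and $Jt$, first-order degenerate
perturbation theory becomes exact as $J/\Delta\to0$. All these pairs then
complete their transfer at $Jt=2^{N/2}\pi/2$. The unpaired state $n=0$ has all
spins up and is the least populated thermal state of $H_B$. Hence
\[
P\to1-\lambda_d\geq1-2^{-N}.
\]
In this limit seven independent spins exceed 99\% at any temperature, even an
infinite one. The model of Ref.~\cite{SMPE} gives at most $1/2$ at infinite
temperature in the same limit, since opposite spin configurations are equally
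likely and one of the two has a gap of modulus at least $2|\Delta|$.

In conclusion, we have bounded decoherence assisted transport in a dimer for all
equilibrated environments, coupling strengths and times. At a given free-energy
gap the Boltzmann factor can be exceeded by at most $(\beta J)^2$. At low
temperature or small gap, no environment improves on the isolated dimer in uphill
transfer. For Ising baths, and for a given finite bath with traceless couplings,
the optimum is known exactly. Approaching these optima may require strong
couplings and long times. The exact onset temperature for non-commuting
environments, and the exact value of $P_{\max}$ inside the window
(\ref{sandwich}), remain open.

\end{document}
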